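\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{{\mathrm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Embedding surfaces and manifolds into Euclidean spaces with all their symmetries: the square root bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite group action on a closed manifold is induced by rigid motions of some Euclidean space. We determine, up to an absolute constant, how large this space may have to be.

An action of $G$ on an $n$-manifold with $k$ local types embeds in dimension at most $11n^{3/2}\sqrt{k|G|}$, and this is sharp up to the constant for all $n,k\ge2$. For surfaces of genus $g$ the answer has order $\sqrt g$, where the earlier bounds were linear in $g$. In particular every closed Riemann surface of genus $g>1$ embeds conformally, with all its automorphisms, in dimension at most $90\sqrt g$. For orientation-preserving cyclic actions the answer is $(2+o(1))\sqrt g$.
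\end{abstract}

\section{Introduction}

Mostow \cite{Mos} and Palais \cite{Pa} proved in 1957 that a closed manifold $M$ with a smooth action of a finite group $G$ embeds equivariantly into an orthogonal representation of $G$. How many dimensions are needed has been studied mainly for $\Sigma_g$, the closed orientable surface of genus $g$. The known results are of two kinds.

(1) Results for special spaces or special actions: (i) The periodic maps of Riemann surfaces which are induced by rotations of $\R^3$ were described in \cite{Ru} in 1974. (ii) The maximum order of an action on $\Sigma_g$ which embeds into $\R^3$ was found for each $g>1$ by Wang, Wang, Zhang and Zimmermann, \cite{WWZZ} in 2017. (iii) The minimal dimension was found for periodic maps of large order, \cite{WWW} in 2024, and for the principal modular curves of prime level, \cite{WW} in 2025. For the Klein quartic it is $8$.

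(2) Bounds for all actions: (i) Z.~Wang asked for explicit bounds, and showed that dimension $m|G|+1$ suffices if $M$ embeds into $\R^m$, \cite{Wa} in 2022. This gives $252(g-1)+1$ for orientation-preserving actions on $\Sigma_g$ with $g>1$. (ii) For these actions C.~Wang and Z.~Wang improved the bound to $|G|$ when $|G|\ge5$, and to $12(g-1)$, \cite{WW} in 2025. These are the best bounds that we know of. (iii) For topological embeddings of actions of abelian groups, see \cite{CG} and \cite{KM}.

In this paper we find the true order of growth, both for surfaces and for manifolds of any dimension. We start from the idea of \cite{WWZZ}. There an invariant surface in $\R^3$ is viewed as a suborbifold of $\R^3/G$, its singular points are matched with the singular set of $\R^3/G$, and their number is controlled by the Riemann-Hurwitz formula. We use this in the opposite direction: the action is given, and we look for a small representation $V$ such that the singular set of $V/G$ can receive the singular points of $M/G$.

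Manifolds, actions and embeddings will be smooth, groups will be finite, and surfaces will be connected. Actions on manifolds are faithful. Representations are real, orthogonal and finite dimensional. We write $G_x$ for the stabilizer of $x$, and $V^H$ for the subspace of $V$ fixed by $H$.

\begin{definition}
Let $G$ act on a closed manifold $M$. The {\it embedding dimension} $d(M,G)$ is the least dimension of a representation $V$ of $G$ for which there is an equivariant embedding $M\hookrightarrow V$.

Two points $x,y\in M$ have the same {\it local type} if, for some $h\in G$, we have $G_{hy}=G_x$ and the representations $T_{hy}M$ and $T_xM$ of this group are isomorphic.
\end{definition}

The number of local types is at most the number of connected strata of the orbifold $M/G$. If one wants $G$ to preserve the orientation of $V$, the dimension increases by at most one. Our first result holds in all dimensions.

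\begin{theorem}\label{M}
Let $n\ge2$.

(1) If $G$ acts on a closed $n$-manifold $M$ with $k$ local types, then
$$d(M,G)\le 11\,n^{3/2}\sqrt{k|G|}.$$

(2) For each $k\ge2$ there are groups $G$ of arbitrarily large order, acting on closed connected $n$-manifolds $M$ with exactly $k$ local types, such that
$$d(M,G)\ge \tfrac1{14}\,n^{3/2}\sqrt{k|G|}.$$
\end{theorem}

For surfaces the product $k|G|$ is controlled by the Euler characteristic, so the group disappears from the bound.

\begin{definition}
For $g>1$, let $D_g$ be the maximum of $d(\Sigma_g,G)$ over all actions on $\Sigma_g$. Let $D^o_g$ be the maximum over the orientation-preserving actions, and let $CD^o_g$ be the maximum over the orientation-preserving actions of cyclic groups.
\end{definition}

\begin{theorem}\label{CD}
$CD^o_g=(2+o(1))\sqrt g$ as $g\to\infty$.
\end{theorem}

\begin{theorem}\label{D}
(1) For each $g>1$ we have $D^o_g\le90\sqrt g$. Moreover, every closed Riemann surface of genus $g$ has a conformal equivariant embedding into a representation of its automorphism group of dimension at most $90\sqrt g$.

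(2) For every action on a closed surface $\Sigma$ with $\chi(\Sigma)<0$, orientable or not, $d(\Sigma,G)\le1200\sqrt{-\chi(\Sigma)}$.
\end{theorem}

\begin{remark}
Since $CD^o_g\le D^o_g\le D_g$, all three numbers lie between two positive constant multiples of $\sqrt g$. We do not determine the best constants in Theorems \ref{M} and \ref{D}. Cyclic groups are not always the worst: $D^o_g\ge\sqrt{6g}$ for infinitely many $g$ (Example \ref{special}).
\end{remark}

\begin{remark}
An action on a bordered surface extends over disks glued to the boundary circles. So the bounds of Theorem \ref{D} for the resulting closed surface also hold for the bordered one, however many boundary circles it has.
\end{remark}

For a single action on a surface, the embedding dimension is given by representation theory up to a logarithmic error.

\begin{definition}\label{adm}
A representation $V$ of $G$ is {\it admissible} for an action on $M$ if for each $x\in M$:

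(a) $G_x$ is the stabilizer of some vector of $V$;

(b) each nontrivial irreducible summand of the $G_x$-representation $T_xM$ occurs in the restriction of $V$ to $G_x$.

Let $\rho(M,G)$ be the least dimension of an admissible representation.
\end{definition}

\begin{theorem}\label{R}
Let $G\ne1$ act on $\Sigma_g$ preserving the orientation, and let $\rho=\rho(\Sigma_g,G)$.

(1) $\rho\le d(\Sigma_g,G)\le\rho+4\log_2|G|+1$.

(2) Suppose that $G$ is not cyclic and $\rho\ge5$. If some admissible $V$ of dimension $\rho$ has $\operatorname{codim}V^h\ge3$ for all $h\ne1$, then $d(\Sigma_g,G)=\rho$.
\end{theorem}

\begin{remark}
The main new step is algebraic: any $k$ subgroups of $G$ are stabilizers of vectors in one representation of dimension $O(\sqrt{k|G|})$ (Proposition \ref{small}). For the trivial subgroup alone this asks for a small faithful representation, and for complex representations the sharp bound in that case is due to Moret\'o \cite{Mor}. The passage from representations to embeddings uses general position, as in \cite{Was}. Representations and orbifolds are also the tools of \cite{WWW} and \cite{WW}.
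\end{remark}

The paper is arranged as follows.

Section \ref{Sec:pre} collects facts on orbifolds, embeddings and representations, together with a lemma on finite sets.

Section \ref{Sec:man} contains the proof of Theorem \ref{M}. The conditions of admissibility are turned into a list of sets of irreducible representations, and a random choice meets all of these sets at small cost. No structure theory of finite groups is needed.

Section \ref{Sec:sur} contains the proofs of Theorems \ref{CD}, \ref{D} and \ref{R}.

Section \ref{Sec:hyp} gives the analogous result for hyperbolic manifolds, with the volume in place of the genus.

\section{Preliminaries}\label{Sec:pre}

Our reference for orbifolds is \cite{Th}. If $G$ acts on a closed surface $\Sigma$ and $X=\Sigma/G$, then $\chi(\Sigma)=|G|\chi(X)$, where $\chi(X)$ is the orbifold Euler characteristic. If $\chi(X)<0$, then $\chi(X)\le-1/84$, and $\chi(X)\le-1/42$ when $X$ is orientable. For an orientation-preserving action on $\Sigma_g$ the stabilizers are cyclic. If the underlying surface $|X|$ then has genus $g'$ and the singular points have indices $q_1,\dots,q_b$, we have the Riemann-Hurwitz formula
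\begin{equation}\label{RH}
2g-2=|G|\Big(2g'-2+\sum_{i=1}^b\big(1-\frac1{q_i}\big)\Big).
\end{equation}

\begin{lemma}\label{count}
(1) In (\ref{RH}), if $g>1$ then $\max\{b,1\}\,|G|\le252(g-1)$.

(2) If $G$ acts with $k$ local types on a closed surface $\Sigma$ with $\chi(\Sigma)<0$, then $k|G|\le-1436\chi(\Sigma)$.
\end{lemma}

\begin{proof}
(1) For $b\le3$ use $|G|\le84(g-1)$. The bracket in (\ref{RH}) is at least $1/6$ for $b=4$, and at least $b/2-2\ge b/10$ for $b\ge5$. So $b|G|\le48(g-1)$ in these cases.

(2) Let $X$ have $b$ cone points and $c$ corner points, and let $|X|$ have $m$ boundary circles. The corners cut these circles into at most $c+m$ pieces, and the local type is constant along each piece. So $k\le1+b+2c+m$. Also $\chi(X)\le2-m-b/2-c/4$. Hence $k\le17-8\chi(X)\le-(17\cdot84+8)\chi(X)$.
\end{proof}

The next lemma is a form of Wasserman's equivariant Whitney theorem \cite{Was}. We include a proof.

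\begin{lemma}\label{Whitney}
Let $G$ act on a closed $n$-manifold $M$.

(1) If $M$ embeds equivariantly into $V$, then $V$ is admissible.

(2) If $V$ is admissible and $V^G\ne0$, then $M$ embeds equivariantly into $V\otimes\R^{2n+1}$, the sum of $2n+1$ copies of $V$.
\end{lemma}

\begin{proof}
(1) An injective equivariant map preserves stabilizers, and the derivative of an equivariant embedding at $x$ is injective and $G_x$-linear.

(2) Using an invariant cutoff function and translating by $G$, we can extend the germ at $x$ of any $G_x$-equivariant map into $V$ to an equivariant map $M\to V$ supported near the orbit of $x$. Since $V^G\ne0$, there is a nonzero vector with stabilizer $G_x$. Its constant germ gives maps which separate $x$ from any other given point of $M$. By (b) and $V^G\ne0$, for each nonzero $w\in T_xM$ there is a $G_x$-linear map $T_xM\to V$ which does not vanish on $w$. By compactness, finitely many equivariant maps form an immersion. This separates all pairs of distinct points near the diagonal of $M\times M$, and finitely many further maps separate the other pairs. We get an equivariant embedding $f:M\to V\otimes\R^t$ for some $t$.

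Suppose that $t>2n+1$. For a line $\ell\subset\R^t$, the projection along $V\otimes\ell$ is equivariant. Its composition with $f$ is an embedding unless $V\otimes\ell$ contains a nonzero vector $u$ of the form $f(x)-f(y)$ or $df(w)$. In that case $(\xi\otimes1)(u)$ spans $\ell$ for one of the coordinate functions $\xi$ of $V$. So the bad lines lie in the images of finitely many smooth maps from open subsets of $M\times M$ and $TM$ to $\R P^{t-1}$. These images have measure zero, because $2n<t-1$. Hence $t$ can be lowered by one.
\end{proof}

Let $I(G)$ be the set of isomorphism classes of irreducible real representations of $G$. For $W\in I(G)$ put $\epsilon_W=\dim\operatorname{End}_G(W)\in\{1,2,4\}$.

\begin{lemma}\label{Frob}
For each subgroup $H$ of $G$,
$$\sum_{W\in I(G)}\frac{\dim W\cdot\dim W^H}{\epsilon_W}=[G:H].$$
In particular $\sum_W(\dim W)^2\le4|G|$.
\end{lemma}

\begin{proof}
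We have $\operatorname{Hom}_G(\R[G/H],W)\cong W^H$, so $W$ has multiplicity $\dim W^H/\epsilon_W$ in $\R[G/H]$. For the last statement take $H=1$.
\end{proof}

The following lemma is proved by the usual method of random choice followed by correction; compare \cite{Al}.

\begin{lemma}\label{hit}
Let $I$ be a finite set with weights $d_i>0$ such that $\sum d_i^2\le A$. Let $S_1,\dots,S_m$ be nonempty subsets of $I$ with $\sum_j1/|S_j|\le\kappa$, where $\kappa>0$. Then some $J\subset I$ meets every $S_j$ and satisfies
$$\sum_{i\in J}d_i\le2\sqrt{A\kappa/\e}.$$
\end{lemma}

\begin{proof}
Fix $t>0$. Choose each $i\in I$ independently with probability $p_i=\min\{1,td_i\}$. The expected total weight is at most $tA$. Then, for each $S_j$ which was missed, add an element of $S_j$ of least weight $\delta_j$. Since $1-p_i\le\e^{-td_i}$, the set $S_j$ is missed with probability at most $\e^{-t|S_j|\delta_j}$. So the expected weight added for $S_j$ is at most
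$$\delta_j\,\e^{-t|S_j|\delta_j}\le\frac1{\e\, t|S_j|},$$
where we used $y\e^{-y}\le1/\e$. The resulting set meets every $S_j$, and its expected weight is at most $tA+\kappa/(\e t)$. Take $t=\sqrt{\kappa/(\e A)}$.
\end{proof}

\section{Closed manifolds in Euclidean spaces}\label{Sec:man}

We begin with the actions which give the lower bound in Theorem \ref{M}. Then we construct small admissible representations and prove the theorem.

\begin{example}\label{sharp}
Fix $n,k\ge2$. Put $r=\lfloor(n+2)/4\rfloor$ and $s=r(k-1)$. By Dirichlet's theorem there are infinitely many primes $p\equiv2s+1\pmod{4s}$. For such a prime let $E$ be the subgroup of index $2s$ in the multiplicative group $\Z_p^*$, and let
$$G=\Z_p\rtimes E,\qquad |G|=\frac{p(p-1)}{2s}.$$
The order of $E$ is odd, so $\pm E$ has index $s$ in $\Z_p^*$. Choose coset representatives $c_{ij}$ of $\pm E$, where $1\le i\le k-1$ and $1\le j\le r$.

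Let $F$ be the product of $\C P^{r-1}$ and a torus of dimension $n+2-4r$, so that $\dim F=n-2r$. Let $\gamma$ be the pullback to $F$ of the tautological complex line bundle. Let $\nu_i$ be the sum of $r$ copies of $\gamma$, where $1\in\Z_p$ acts on the $j$-th copy by $\zeta^{c_{ij}}$, with $\zeta$ a fixed primitive $p$-th root of unity. The unit sphere bundle $M_i$ of $\nu_i\oplus\R$ is a closed $n$-manifold. The group $\Z_p$ fixes two copies of $F$ in it, each with normal bundle $\nu_i$, and acts freely elsewhere.

Take the disjoint union of the $G$-manifolds $G\times_{\Z_p}M_i$. Make it connected by repeatedly removing two free orbits of small balls and gluing in $G\times S^{n-1}\times[0,1]$. The result $M$ has exactly $k$ local types: the free one, and one for each $i$. We claim that
\begin{equation}\label{low}
d(M,G)\ge r(p-1).
\end{equation}

Suppose that $M$ embeds equivariantly into $V$. The group $\Z_p$ has $(p-1)/2$ nontrivial irreducible real representations, indexed by the pairs $\pm c$ in $\Z_p^*$. Let $V_c$ be the corresponding isotypic component of $V$, with the complex structure in which $1\in\Z_p$ acts by $\zeta^c$. For $c=c_{ij}$, the derivative of the embedding makes $\gamma$ a complex subbundle of $F\times V_c$. So $\gamma$ is pulled back from the projective space of $V_c$. Since $c_1(\gamma)^{r-1}\ne0$, we get $\dim_\C V_c\ge r$. The group $E$ permutes the nontrivial isotypic components, and each orbit contains some $V_{c_{ij}}$. Hence all $(p-1)/2$ of them have real dimension at least $2r$, which proves (\ref{low}).
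\end{example}

For $J\subset I(G)$ write $V_J=\bigoplus_{W\in J}W$. Making a subgroup a stabilizer in $V_J$ may impose many conditions on $J$. The next proposition shows that when there are many, each of them can be met in many ways.

\begin{proposition}\label{stab}
For each subgroup $H$ of $G$ there is a list $\mathcal S_H$ of nonempty subsets of $I(G)$ such that:

(i) $\sum_{S\in\mathcal S_H}1/|S|<3$;

(ii) if $J$ meets every member of $\mathcal S_H$, then $H$ is the stabilizer of a vector of $V_J$.
\end{proposition}

\begin{proof}
For $W\in I(G)$ let $K_W$ be the group of elements of $G$ which fix $W^H$ pointwise. It contains $H$. By Lemma \ref{Frob},
$$\mu(W)=\frac{\dim W\cdot\dim W^H}{\epsilon_W\,[G:H]}$$
is a probability measure on $I(G)$. Let $K$ be a subgroup containing $H$. If $K\subset K_W$, then $W^K=W^H$. So Lemma \ref{Frob}, applied to $K$, gives
\begin{equation}\label{mass}
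\mu\{W: K\subset K_W\}\le\frac{[G:K]}{[G:H]}=\frac1{[K:H]}.
\end{equation}

Choose $W_0\in I(G)$ for which $L=[K_{W_0}:H]$ is as small as possible. Taking $K=K_W$ in (\ref{mass}), we see that
\begin{equation}\label{atom}
\mu(W)\le\frac1{[K_W:H]}\le\frac1L\qquad\text{for every }W\in I(G).
\end{equation}
For each of the $L-1$ cosets $hH\ne H$ in $K_{W_0}$, put
$$S_{hH}=\{W: h\notin K_W\}.$$
This does not depend on the representative $h$. Taking $K=\langle H,h\rangle$ in (\ref{mass}) gives $\mu(S_{hH})\ge1/2$. Then $|S_{hH}|\ge L/2$ by (\ref{atom}).

Let $\mathcal S_H$ consist of $\{W_0\}$ and the sets $S_{hH}$. The sum in (i) is at most $1+2(L-1)/L<3$.

If $J$ meets all these sets, then $\bigcap_{W\in J}K_W=H$. So each element outside $H$ fixes only a proper subspace of $V_J^H$. A vector of $V_J^H$ outside these finitely many subspaces has stabilizer $H$.
\end{proof}

\begin{proposition}\label{small}
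Let $H_1,\dots,H_a$ be subgroups of $G$, with $a\ge1$. Let $U_1,\dots,U_b$ be irreducible representations of subgroups $H'_1,\dots,H'_b$. Then $G$ has a representation $V$ with
$$\dim V\le\frac4{\sqrt\e}\sqrt{(3a+b)|G|}$$
such that each $H_i$ is the stabilizer of a vector of $V$, and each $U_j$ occurs in the restriction of $V$ to $H'_j$.
\end{proposition}

\begin{proof}
Each $U_j$ occurs in the restriction of $\R[G]$, hence in the restriction of some $W_j\in I(G)$. Apply Lemma \ref{hit} to $I(G)$, with weights $\dim W$, and to the list formed by $\mathcal S_{H_1},\dots,\mathcal S_{H_a}$ and $\{W_1\},\dots,\{W_b\}$. We can take $A=4|G|$ by Lemma \ref{Frob}, and $\kappa=3a+b$ by Proposition \ref{stab}. For the resulting set $J$, take $V=V_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M}]
(1) It is enough to check Definition \ref{adm} at one point of each local type. This involves at most $k$ stabilizers and at most $nk$ irreducible summands of tangent spaces. Add the trivial representation of $G$ to the latter. Proposition \ref{small} gives an admissible $V$ with $V^G\ne0$ and
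$$\dim V\le\frac4{\sqrt\e}\sqrt{(n+4)k|G|}.$$
By Lemma \ref{Whitney}(2), $d(M,G)\le(2n+1)\dim V$. For $n\ge2$ we have $2n+1\le5n/2$ and $n+4\le3n$. Finally $10\sqrt{3/\e}<11$.

(2) In Example \ref{sharp} we have $2s\ge rk$ and $p\le3(p-1)/2$. So $(p-1)^2\ge2rk|G|/3$. Also $r\ge n/5$. By (\ref{low}),
$$d(M,G)\ge\sqrt{2/3}\;r^{3/2}\sqrt{k|G|}\ge\sqrt{2/375}\;n^{3/2}\sqrt{k|G|},$$
and $\sqrt{2/375}>1/14$.
\end{proof}

\section{Closed surfaces in Euclidean spaces}\label{Sec:sur}

Again the examples come first. After them we show that for surfaces the factor $2n+1$ in Lemma \ref{Whitney} can be avoided by working in the orbifold $V/G$, and we prove the remaining theorems.

\begin{example}[Every large genus]\label{general}
Let $p,q$ be distinct odd primes, $N=pq$ and $t=(p-1)(q-1)/2$. Suppose that
\begin{equation}\label{range}
g\ge N^2/4+N(p+q).
\end{equation}
We construct an orientation-preserving action with $d(\Sigma_g,\Z_N)\ge(p-1)(q-1)$.

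Let $X$ be the orientable orbifold of genus $g'$ with $t$ singular points of index $N$, $u$ of index $p$ and $v$ of index $q$. For a group of order $N$, formula (\ref{RH}) reads
$$g-1=N(g'-1)+t\,\frac{N-1}2+u\,\frac{q(p-1)}2+v\,\frac{p(q-1)}2.$$
The coefficient of $u$ is a unit modulo $p$ and is zero modulo $q$, and symmetrically for $v$. So we can choose $2\le u\le p+1$ and $2\le v\le q+1$ such that this equation has an integer solution $g'$. By (\ref{range}), $g'>0$.

Define $\pi_1(X)\to\Z_N$ as follows. Send the handle generators to $0$. Send the loops around the $t$ points of index $N$ to representatives of the $t$ classes in $\Z_N^*/\{\pm1\}$. Every element of $\Z_p$ is a sum of $u$ nonzero elements, and every element of $\Z_q$ is a sum of $v$ nonzero elements. So the remaining loops can be sent to elements of orders $p$ and $q$ in such a way that the total sum is $0$. This homomorphism is surjective, and it is injective on the local groups. Hence the corresponding covering of $X$ is a connected surface, and it has genus $g$.

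The tangent planes at the $t$ fixed points of $\Z_N$ are pairwise non-isomorphic irreducible representations. By Lemma \ref{Whitney}(1), $d(\Sigma_g,\Z_N)\ge2t$.
\end{example}

\begin{example}[Special genera]\label{special}
Let $q=3^j$ with $j\ge3$ odd. Let $G$ be the group of maps $x\mapsto ax+b$ of the field $\mathbb F_q$ with $a$ a nonzero square, and put $N=(q-1)/2$. Then $G$ is generated by a translation of order $3$ and a multiplication of order $N$, whose product has order $N$. So $G$ acts on $\Sigma_g$ with quotient a sphere with singular points of indices $3,N,N$. By (\ref{RH}), $6g=(q-1)(q-6)$.

Since $-1$ is not a square, conjugation in $G$ and complex conjugation together act transitively on the $q-1$ nontrivial characters of the translation group. So all of them occur in the complexification of a faithful real representation of $G$. Hence $D^o_g\ge q-1>\sqrt{6g}$.
\end{example}

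\begin{proposition}\label{position}
Let $G$ act holomorphically on a closed Riemann surface $\Sigma$. Let $V$ be admissible, with $\dim V\ge5$ and $\operatorname{codim}V^h\ge3$ for all $h\ne1$. If $G$ is cyclic, assume also that $V^G\ne0$. Then:

(i) $\Sigma$ embeds equivariantly into $V$;

(ii) $\Sigma$ embeds equivariantly and conformally into $V\oplus\R^5$, where $G$ acts trivially on $\R^5$.
\end{proposition}

\begin{proof}
(i) Let $X=\Sigma/G$ and $\mathcal O=V/G$, with regular parts $X_0$ and $\mathcal O_0$. We first place the singular points of $X$ in the singular set of $\mathcal O$, and then embed $X_0$ into $\mathcal O_0$.

Let $x_1,\dots,x_b\in\Sigma$ represent the singular points of $X$, and put $G_i=G_{x_i}$. There are nonzero vectors $v_i$ with stabilizers $G_i$. Indeed, the vector given by admissibility is nonzero unless $G_i=G$, and in that case $G$ is cyclic and $V^G\ne0$. Rescale the $v_i$ so that their lengths are distinct.

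Choose a holomorphic coordinate $z$ at $x_i$ in which $G_i$ acts by rotations. There is a $G_i$-equivariant linear isometric embedding $A_i:\C\to V$. This follows from Definition \ref{adm}(b) if $|G_i|>2$, and from the hypothesis on codimensions if $|G_i|=2$. Put $f(z)=v_i+A_iz$ on a small closed disk about $x_i$, and extend $f$ equivariantly to the union $B$ of the translates of these disks. The centers of the disks have distinct images. So for small disks $f$ embeds $B$, and therefore preserves the stabilizers of points of $B$. Extend $f$ smoothly to $\Sigma$ and average over $G$ to make it equivariant.

Over $X_0$, equivariant maps into $V$ are the sections of a flat vector bundle with fiber $V$. The vectors with nontrivial stabilizer form, locally, a finite union of subbundles of codimension at least $3$. Our section avoids them near the punctures of $X_0$. Since $\dim X_0=2$, by transversality we can perturb it away from the punctures so that it avoids them everywhere.

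Now $f$ induces a smooth map $X_0\to\mathcal O_0$ which is an injective immersion on a neighborhood of the punctures. The manifold $\mathcal O_0$ has dimension at least $5$. By Whitney's general position theorem, a homotopy fixed on a smaller neighborhood of the punctures turns this map into an injective immersion. Lift the homotopy to the $G$-coverings. We obtain an equivariant immersion $f:\Sigma\to V$ which preserves stabilizers and induces an injection $X\to\mathcal O$. If $f(x)=f(y)$, then $y=hx$ for some $h$ fixing $f(x)$, so $y=x$. Hence $f$ is an embedding.

(ii) The embedding $f$ is conformal near the points with nontrivial stabilizer. So the trace-free part of its induced metric vanishes near these points. This tensor is $G$-invariant, hence equals $\pi^*\eta$, where $\pi:\Sigma\to|X|$ is the holomorphic quotient map and $\eta$ is a smooth symmetric tensor on the Riemann surface $|X|$. Choose a conformal metric $\beta$ on $|X|$ so large that $\beta-\eta$ is positive definite.

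Every closed Riemannian surface has a smooth isometric immersion into $\R^5$ \cite[3.2.4]{Gr}. Let $f'$ be one for $(|X|,\beta-\eta)$. Then $(f,f'\circ\pi)$ is an equivariant embedding. The trace-free part of its induced metric is $\pi^*\eta-\pi^*\eta=0$, so it is conformal.
\end{proof}

\begin{proposition}\label{enlarge}
Every faithful representation $V$ of $G$ is a summand of a representation $V'$ such that $(V')^G\ne0$, $\operatorname{codim}(V')^h\ge3$ for all $h\ne1$, and
$$5\le\dim V'\le\max\{5,\ \dim V+4\log_2|G|+1\}.$$
\end{proposition}

\begin{proof}
Let $R$ be the subgroup generated by the elements $h\ne1$ with $\operatorname{codim}V^h\le2$. It is normal, so $W=(V^R)^\perp$ is a representation of $G$. Adding a new generator at least doubles the order of a subgroup, so $R$ is generated by at most $\log_2|G|$ of these elements. Hence $\dim W\le2\log_2|G|$. Each of these elements acts nontrivially on $W$, so its fixed space in $V\oplus W\oplus W$ has codimension at least $3$. Take $V'=V\oplus W\oplus W\oplus\R^j$, with the least $j\ge1$ for which $\dim V'\ge5$.
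\end{proof}

\begin{proof}[Proof of Theorem \ref{R}]
By Lemma \ref{Whitney}(1), $\rho\le d(\Sigma_g,G)$. The action preserves some complex structure, so (2) follows from Proposition \ref{position}. An admissible representation is faithful, because some point has trivial stabilizer, and it stays admissible when summands are added. So the upper bound in (1) follows from Propositions \ref{enlarge} and \ref{position}. Here $\rho+4\log_2|G|+1\ge5$, because $G\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CD}]
By the prime number theorem, as $g\to\infty$ we can choose distinct primes $p,q$ which satisfy (\ref{range}) and are both asymptotic to $(4g)^{1/4}$. Then Example \ref{general} gives $CD^o_g\ge(2-o(1))\sqrt g$.

Conversely, let $\Z_N$ act on $\Sigma_g$ preserving the orientation, with $N>1$. Let $t$ be the number of local types with nontrivial stabilizer, and let $\tau(N)$ be the number of divisors of $N$. For each subgroup take an irreducible representation having it as kernel. For each of the $t$ local types take an irreducible representation which meets Definition \ref{adm}(b). All of these have dimension at most $2$, and their sum is admissible. The regular representation is admissible too. So
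$$\rho(\Sigma_g,\Z_N)\le w+2\tau(N),\qquad\text{where }w=\min\{N,2t\}.$$

Let $q_1,\dots,q_t$ be the orders of the stabilizers of the $t$ local types. A value $q$ occurs at most $q$ times, since there is only one subgroup of order $q$ and the type is determined by a rotation angle. Treating $q_i\le\sqrt t$ and $q_i>\sqrt t$ separately, we get $\sum1/q_i\le2\sqrt t$. By (\ref{RH}),
$$2g-2\ge N(t-2\sqrt t-2).$$
The function $t-2\sqrt t-2$ is positive and increasing for $t\ge8$. So if $w\ge16$, then $2g\ge w(w/2-\sqrt{2w}-2)$. Hence $w\le2\sqrt g+O(g^{1/4})$. Since $N\le84(g-1)$ and $\tau(N)=O(N^{1/4})$, Theorem \ref{R}(1) gives $CD^o_g\le2\sqrt g+O(g^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(1) Every orientation-preserving action is holomorphic for some complex structure, so it is enough to prove the second statement. Let $G$ be the automorphism group of a Riemann surface of genus $g$, and let the quotient orbifold have $b$ singular points.

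If $b=0$, apply Proposition \ref{small} to the trivial subgroup. If $b>0$, choose a point over each singular point. Its tangent plane is either irreducible or twice the sign representation of $\Z_2$. Apply Proposition \ref{small} to the $b$ stabilizers and these $b$ irreducible representations. The kernel of the resulting $V$ lies in each of the stabilizers, and these act faithfully on $V$. So $V$ is faithful, and the trivial subgroup is also the stabilizer of a vector.

In both cases $V$ is admissible, and by Lemma \ref{count}(1),
$$\dim V\le\frac8{\sqrt\e}\sqrt{\max\{b,1\}\,|G|}\le\frac8{\sqrt\e}\sqrt{252(g-1)}<78\sqrt{g-1}.$$
Since $|G|\le84(g-1)$, and $4\log_2y\le5\sqrt y$ for $y\ge1$, we have $4\log_2|G|+1\le5\sqrt{g-1}+27$. By Propositions \ref{enlarge} and \ref{position}(ii), there is a conformal equivariant embedding in dimension at most
$$83\sqrt{g-1}+32\le\sqrt{83^2+32^2}\,\sqrt g<90\sqrt g.$$

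(2) Combine Theorem \ref{M}(1) and Lemma \ref{count}(2), and note that $11\cdot2^{3/2}\sqrt{1436}<1200$.
\end{proof}

\section{A remark on hyperbolic manifolds}\label{Sec:hyp}

In higher dimensions the role of Lemma \ref{count} is played by a theorem of Samet \cite{Sa}. For hyperbolic space $\mathbb H^n$ it gives a constant $c_n$ such that, for every lattice $\Gamma\subset\operatorname{Isom}^+(\mathbb H^n)$, the stabilizers in $\Gamma$ of points of $\mathbb H^n$ form at most $c_n\operatorname{vol}(\mathbb H^n/\Gamma)$ conjugacy classes.

\begin{theorem}
For each $n\ge2$ there is a constant $C_n$ such that
$$d(M,G)\le C_n\sqrt{\operatorname{vol}(M)}$$
for every closed connected orientable hyperbolic $n$-manifold $M$ and every group $G$ of orientation-preserving isometries of $M$. For each $n$ this order of growth is attained by a sequence of actions with volumes tending to infinity.
\end{theorem}

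\begin{proof}
Write $M/G=\mathbb H^n/\Gamma$. If two points of $\mathbb H^n$ have the same stabilizer in $\Gamma$, then it fixes the geodesic joining them, and parallel transport identifies its two tangent representations. So points with conjugate stabilizers project to points of $M$ of the same local type. By Samet's theorem the number $k$ of local types satisfies $k|G|\le c_n\operatorname{vol}(M)$. Now apply Theorem \ref{M}(1).

For each $n$ there is a closed orientable hyperbolic $n$-manifold $M_0$ whose fundamental group maps onto the free group of rank $2$ \cite{Lu}. For a prime $p$, the group $G=\Z_p\rtimes\Z_p^*$ has two generators. So it is the deck group of a connected covering $M$ of $M_0$, of volume $p(p-1)\operatorname{vol}(M_0)$. The complexification of a faithful representation of $G$ contains all nontrivial characters of $\Z_p$. Hence $d(M,G)\ge p-1$.
\end{proof}

\begin{thebibliography}{WWZZ}

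\bibitem[Al]{Al} N. Alon, Transversal numbers of uniform hypergraphs, Graphs Combin. 6 (1990), 1--4.

\bibitem[CG]{CG} A. H. Copeland, J. de Groot, Linearization of a homeomorphism, Math. Ann. 144 (1961), 80--92.

\bibitem[Gr]{Gr} M. Gromov, Partial Differential Relations, Springer, 1986.

\bibitem[KM]{KM} J. M. Kister, L. N. Mann, Equivariant imbeddings of compact abelian Lie groups of transformations, Math. Ann. 148 (1962), 89--93.

\bibitem[Lu]{Lu} A. Lubotzky, Free quotients and the first Betti number of some hyperbolic manifolds, Transform. Groups 1 (1996), 71--82.

\bibitem[Mor]{Mor} A. Moret\'o, On the minimal dimension of a faithful linear representation of a finite group, preprint, 2021.

\bibitem[Mos]{Mos} G. D. Mostow, Equivariant embeddings in Euclidean space, Ann. of Math. 65 (1957), 432--446.

\bibitem[Pa]{Pa} R. S. Palais, Imbedding of compact, differentiable transformation groups in orthogonal representations, J. Math. Mech. 6 (1957), 673--678.

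\bibitem[Ru]{Ru} R. A. R\"uedy, Symmetric embeddings of Riemann surfaces, in: Discontinuous Groups and Riemann Surfaces, Ann. of Math. Studies 79, Princeton, 1974.

\bibitem[Sa]{Sa} I. Samet, On the number of finite subgroups of a lattice, Comment. Math. Helv. 89 (2014).

\bibitem[Th]{Th} W. P. Thurston, The Geometry and Topology of Three-Manifolds, Chapter 13, Princeton lecture notes.

\bibitem[Wa]{Wa} Z. Wang, Equivariant embeddings of manifolds into Euclidean spaces, arXiv:2208.14633.

\bibitem[WW]{WW} C. Wang, Z. Wang, Equivariant embeddings of Riemann surfaces in Euclidean spaces with minimal dimensions, arXiv:2511.16176.

\bibitem[WWW]{WWW} C. Wang, S. Wang, Z. Wang, Embedding periodic maps of surfaces into those of spheres with minimal dimensions, arXiv:2408.13749.

\bibitem[WWZZ]{WWZZ} C. Wang, S. Wang, Y. Zhang, B. Zimmermann, Embedding compact surfaces into the 3-dimensional Euclidean space with maximum symmetry, arXiv:1702.03087.

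\bibitem[Was]{Was} A. G. Wasserman, Equivariant differential topology, Topology 8 (1969), 127--150.

\end{thebibliography}

\end{document}
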